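# Transmon probe for entanglement in antiferromagnets beyond spin-wave theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting qubits offer a way to measure the entanglement between the sublattices of an antiferromagnet (AFM), but the proposals so far assume noninteracting bosonic magnons in a known pure state. Here, we remove both assumptions. We construct a local quantum channel that turns spins of any length into bosonic modes and preserves all normally ordered transverse correlations exactly. Combined with a recent inequality for bosons, it bounds the entanglement cost of every spin state from below by a sum over modes, which involves only the ordered moment and the integrated response of a transmon. For a single mode, we prove a stronger bound on the entanglement of formation and show that it is optimal. For the Heisenberg AFM, the mode sum gives an explicit volume law, which at zero temperature becomes exact for large spin.

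## I. Introduction

Hybrid circuits have brought magnetic excitations within reach of quantum control [1]. In ferromagnets, superconducting qubits have detected single magnons [2] and magnon squeezing [3]. AFMs are of particular interest because exchange squeezes and entangles their two sublattices already in equilibrium [4,5]. Azimi-Mousolou *et al.* [6] showed that the Rabi frequency of a transmon determines the Einstein-Podolsky-Rosen (EPR) function of the two-mode squeezed magnon vacuum, and hence its entanglement entropy. Römling and Kamra [7] proposed to resolve the same vacuum by qubit spectroscopy.

Both schemes infer entanglement from a model, whereas a real sample is a mixed state of interacting finite spins. For bosons, the state need not be known. The EPR function bounds the entanglement of formation of any two-mode state [8], and Adesso [9] and Gao and Adesso [10] have recently extended this to many modes and to the entanglement cost. These theorems rest on canonical commutation relations, which spins do not obey. For spins, there are EPR-type separability tests [11], bounds on robustness, geometric measures and the best separable approximation [12–14], and bounds on entanglement depth [15]. To our knowledge, none of them gives an extensive bound on the entanglement cost that recovers the spin-wave value.

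Here, we obtain such a bound for arbitrary spin length, Hamiltonian and temperature. It shows that the finite length of the spins costs no more than an optical loss whose transmissivity is the relative ordered moment. We also determine the best possible bound from a single mode, and identify the transmon signal that enters both.

In Sec. II, we describe the hybrid system. In Sec. III, we derive the entanglement bounds. In Sec. IV, we relate them to the transmon signal and apply them to the Heisenberg AFM. We conclude in Sec. V.

## II. Spin-photon-transmon hybridization

*Spin system:* We consider spins of length $S$ on two sublattices $A$ and $B$ with $N$ sites each, and set $\epsilon_j=1$ on $A$ and $\epsilon_j=-1$ on $B$. The spin Hamiltonian $H_{\rm m}$ and the state $\rho$ are arbitrary. We use $\hbar=k_B=1$ and natural logarithms.

*Spin-photon interaction:* Let a circularly polarized field have a spatial profile $u_j$, normalized by $\sum_{j\in A}|u_j|^2=\sum_{j\in B}|u_j|^2=1$. It couples to

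$$
M=X+Y^\dagger,\qquad X=\sum_{j\in A}\frac{u_jS_j^+}{\sqrt{2S}},\qquad Y=\sum_{j\in B}\frac{u_j^*S_j^-}{\sqrt{2S}}. \tag{1}
$$

The plane waves $u_j=e^{-i\mathbf k\cdot\mathbf r_j}/\sqrt N$ are the main example. In place of canonical commutators, we have

$$
[X,X^\dagger]=\sum_{j\in A}|u_j|^2\frac{S_j^z}{S}\le1,\qquad [Y,Y^\dagger]=-\sum_{j\in B}|u_j|^2\frac{S_j^z}{S}\le1. \tag{2}
$$

*Spin-transmon interaction:* A detuned cavity mediates a coupling to the transmon, whose lowering operator is $\eta=|0\rangle\langle1|$. We adopt the effective interaction of Ref. [6], but retain the full spin operator:

$$
H=H_{\rm m}+\omega\,\eta^\dagger\eta+g\,(\eta^\dagger M+\eta M^\dagger). \tag{3}
$$

The transmon frequency $\omega$ is tunable, and $g$ is a calibrated constant. The opposite polarization, with the conjugate profile, interchanges $M$ and $M^\dagger$.

*Spin EPR function:* Our bounds involve two numbers per profile,

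$$
\delta=\tfrac12\langle MM^\dagger+M^\dagger M\rangle,\qquad 
m=\tfrac12\langle[X,X^\dagger]+[Y,Y^\dagger]\rangle=\sum_j\epsilon_j|u_j|^2\frac{\langle S_j^z\rangle}{2S}. \tag{4}
$$

For plane waves, $\delta_{\mathbf k}$ is the equal-time transverse structure factor and $m$ is the ordered moment. Both equal one in the classical Néel state. Separable states satisfy $\delta\ge m$ [11]. In linear spin-wave theory, $X$ and $Y$ become boson operators, $m$ becomes one, and $\delta$ becomes the EPR function of Ref. [6].

## III. Sublattice entanglement

The entanglement of formation $E_F(\rho)$ is the least average entanglement entropy of a pure-state decomposition of $\rho$. The entanglement cost is $E_C(\rho)=\lim_{n\to\infty}E_F(\rho^{\otimes n})/n\le E_F(\rho)$ [16]. For pure states, both equal the entropy $\mathcal S(\rho_A)$ of one sublattice.

A two-mode squeezed vacuum with EPR function $\Delta\le1$ has entanglement

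$$
\mathcal E(\Delta)=s\!\left(\frac{(1-\Delta)^2}{4\Delta}\right),\qquad s(x)=(1+x)\ln(1+x)-x\ln x. \tag{5}
$$

We set $\mathcal E=0$ for $\Delta>1$. This function is convex and nonincreasing [8].

One cannot simply insert the spin ratio $\delta/m$ into Eq. (5). The two-spin state $\cos\theta|{\uparrow\downarrow}\rangle-\sin\theta|{\downarrow\uparrow}\rangle$ has $\delta=1-\sin2\theta$ and $m=\cos2\theta$. As $\theta$ increases to $\pi/4$, $\mathcal E(\delta/m)$ diverges, although the entanglement never exceeds $\ln2$.

*Exact map from spins to bosons:* The Holstein-Primakoff map is nonlinear, so it does not turn measured spin correlations into boson correlations. The Dyson-Maleev map [17] makes one ladder operator linear, but it is not isometric and does not preserve entanglement. We now show that one can have both properties by adding a local ancilla.

Let $K=2S$, and label the states of one spin by $n=S-S^z\in\{0,\dots,K\}$. The operator $\xi=S^+/\sqrt K$ acts as

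$$
\xi|n\rangle=\sqrt{w_n}\,|n-1\rangle,\qquad w_n=n(K-n+1)/K .
$$

Define $e_{-1}=0$, $e_0=1$ and

$$
(l+1)(K-l)\,e_{l+1}=2l\,e_l+e_{l-1},\qquad 0\le l<K. \tag{6}
$$

All the $e_l$ are nonnegative. Put $Q(x)=\sum_{l=0}^Ke_lx^l$ and $y(x)=e^xQ(x)=\sum_ny_nx^n$. Equation (6) gives

$$
Ky'-xy''-Ky=e^x\,(KQ'-xQ''-2xQ'-xQ)=O(x^K).
$$

Comparing the coefficients of $x^{n-1}$, we find

$$
w_ny_n=y_{n-1}\quad(1\le n\le K),\qquad\text{where}\quad y_n=\sum_{l=0}^n\frac{e_l}{(n-l)!}>0. \tag{7}
$$

We map the spin into a boson mode $a$ and an ancilla by

$$
V|n\rangle=\sum_{l=0}^n\sqrt{\frac{e_l}{y_n\,(n-l)!}}\;|n-l\rangle_a\,|l\rangle_{\rm anc}. \tag{8}
$$

These vectors are normalized by the expression for $y_n$. They are orthogonal because their total occupations differ, so $V$ is an isometry. Acting with $a$ gives $aV|n\rangle=\sqrt{y_{n-1}/y_n}\,V|n-1\rangle$. By Eq. (7), this means

$$
aV=V\xi,\qquad\text{and hence}\qquad V^\dagger a^{\dagger p}a^{q}V=\xi^{\dagger p}\xi^{q}\quad\text{for all }p,q\ge0. \tag{9}
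$$

Discarding the ancilla thus gives a channel that reproduces every normally ordered moment, in every state. For $S=1/2$, it is the familiar hard-core boson map [18]. The first new case is $S=1$, where $V|2\rangle=(|2,0\rangle+|0,2\rangle)/\sqrt2$. The added noise is the least possible: by the Schwarz inequality, any channel that reproduces $\langle a\rangle=\langle\xi\rangle$ in all states has $\langle a^\dagger a\rangle\ge\langle\xi^\dagger\xi\rangle$.

*Many modes:* We use the following result of Adesso (Theorem 2 of Ref. [9] at unit gain, with $b\to-b$, averaged over decompositions). Every finite-energy state $\sigma$ of finitely many boson pairs $(a_\mu,b_\mu)$ satisfies

$$
E_F(\sigma)\ge\sum_\mu\mathcal E(\langle D_\mu\rangle),\qquad D_\mu=1+a_\mu^\dagger a_\mu+b_\mu^\dagger b_\mu+a_\mu b_\mu+a_\mu^\dagger b_\mu^\dagger, \tag{10}
$$

across the cut between the $a$ modes and the $b$ modes.

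Take any family of profiles $u^\mu$ that is orthonormal on each sublattice. Apply $V$ at every site, with $S^+$ replaced by $S^-$ on $B$, and call the resulting site modes $a_j$ and $b_j$. Then $a_\mu=\sum_{j\in A}u_j^\mu a_j$ and $b_\mu=\sum_{j\in B}u_j^{\mu*}b_j$ are independent canonical modes. We discard everything else. The remaining state $\sigma$ has bounded occupation and was prepared by local operations, so $E_F(\rho)\ge E_F(\sigma)$. Equation (9) yields

$$
\langle D_\mu\rangle=1+\langle X_\mu^\dagger X_\mu+Y_\mu^\dagger Y_\mu+X_\mu Y_\mu+X_\mu^\dagger Y_\mu^\dagger\rangle=1-m_\mu+\delta_\mu, \tag{11}
$$

where the last step uses Eq. (4). The same argument applied to $\rho^{\otimes n}$ gives $n$ times the same sum in Eq. (10). We arrive at our main result. For every spin length, every state and every such family of profiles,

$$
\boxed{\,E_F(\rho)\ge E_C(\rho)\ge\sum_\mu\mathcal E\big(1-m_\mu+\delta_\mu\big).\,} \tag{12}
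$$

A mode contributes exactly when it violates the separability condition $\delta\ge m$. The argument of $\mathcal E$ is the value that an EPR function $\delta/m$ takes after a loss channel of transmissivity $m$. For $m\to1$ and the squeezed vacuum, each term reduces to the entropy of Ref. [6].

The construction extends beyond collinear AFMs. Consider any bipartition of spins of lengths $S_j$, with any choice of local $z$ axes. Let $\Gamma$ be the covariance matrix of the operators $(S_j^x,S_j^y)/\sqrt{S_j}$, defined with anticommutators, plus $1-\langle S_j^z\rangle/S_j$ on the two diagonal entries of site $j$. By Eq. (9), $\Gamma$ is the covariance matrix of the boson image of $\rho$. Theorem 1(c) of Ref. [10] states that a finite-energy boson state with covariance $\Gamma$ has entanglement cost at least $G(\Gamma)$, the Gaussian entanglement of formation. Hence every spin state satisfies

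$$
E_C(\rho)\ge G(\Gamma). \tag{13}
$$

*One mode:* A cavity often addresses only one profile. In that case, a direct argument improves on Eq. (12) for $E_F$. It adapts the Schmidt-basis estimates of Refs. [8,9] and a summation of the kind used in Ref. [19]. The new point is that the inequalities (2) suffice.

Take a pure state $\sum_{i=0}^{R-1}\sqrt{p_i}\,|i\rangle|i\rangle$, with the Schmidt vectors completed to bases, $p_0\ge p_1\ge\dots$, and $p_R=0$. Put $W_{ij}=(|X_{ij}|^2+|Y_{ij}|^2)/2$. Equation (4) becomes

$$
m=\sum_{ij}W_{ij}(p_i-p_j),
$$

$$
\delta=\sum_{ij}\Big[(p_i+p_j)W_{ij}+2\sqrt{p_ip_j}\,{\rm Re}(X_{ij}Y_{ij})\Big]\ge\sum_{ij}W_{ij}\big(\sqrt{p_i}-\sqrt{p_j}\big)^2 .
$$

The diagonal elements of Eq. (2) give $\sum_j(W_{ij}-W_{ji})\le1$. Summing over $i\le n$, we obtain

$$
F_n:=\sum_{i\le n<j}(W_{ij}-W_{ji})\le n+1 .
$$

Write $d_n=p_n-p_{n+1}$ and $c_n=(\sqrt{p_n}-\sqrt{p_{n+1}})^2$. For $i<j$, we have $p_i-p_j=\sum_{i\le n<j}d_n$ and $(\sqrt{p_i}-\sqrt{p_j})^2\ge\sum_{i\le n<j}c_n$. Therefore

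$$
m=\sum_nF_nd_n,\qquad\delta\ge\sum_n|F_n|\,c_n. \tag{14}
$$

Next, define

$$
\Theta(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y\ge0 .
$$

This function is concave and homogeneous of degree one, and hence superadditive. For $d_n>0$, Eq. (5) gives $\Theta(d_n,p_{n+1})=d_n\,\mathcal E(c_n/d_n)$. Let $\nu-\lambda\Delta$ be any tangent to $\mathcal E$, so that $\nu,\lambda\ge0$. By convexity,

$$
\nu d_n-\lambda c_n\le\Theta(d_n,p_{n+1}),
$$

which also holds for $d_n=0$. We insert this into Eq. (14) and note that terms with $F_n<0$ are nonpositive. With $t_l=\sum_{n\ge l}p_n$,

$$
\begin{aligned}
\nu m-\lambda\delta&\le\sum_n(n+1)\,\Theta(d_n,p_{n+1})=\sum_l\sum_{n\ge l}\Theta(d_n,p_{n+1})\\
&\le\sum_l\Theta(p_l,t_{l+1})=-\sum_lp_l\ln p_l .
\end{aligned} \tag{15}
$$

The last sum telescopes because $p_l+t_{l+1}=t_l$.

The left side of Eq. (15) is linear in the state, so we may average over any decomposition of $\rho$. Choosing the tangent at $\delta/m$, we conclude that every state with $0<\delta<m$ satisfies

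$$
\boxed{\,E_F(\rho)\ge m\,\mathcal E(\delta/m).\,} \tag{16}
$$

By convexity, this is at least the corresponding term of Eq. (12).

No size-independent bound in terms of $\delta$ and $m$ is better, for any $S$. To see this, take the uniform profile, $N$ even, and $q=(m-\delta)/(m+\delta)$. In the sublattice multiplets of maximal spin $NS$, form

$$
|\psi\rangle\propto\sum_{n=0}^{2NS}(-q)^n\,|NS-n\rangle_A\,|n-NS\rangle_B .
$$

As $N\to\infty$, the matrix elements of $X$ and $Y$ increase to those of boson operators. The two numbers in Eq. (4) then tend to $\delta/m$ and $1$, and the entanglement tends to $\mathcal E(\delta/m)$. For a product of two sublattice singlets, all three quantities vanish. Mixing these two states with weights $m$ and $1-m$ attains Eq. (16) in the limit.

## IV. Sensing sublattice entanglement with transmons

### A. Sum rule for the transmon response

An interacting magnet has many transitions, so no single Rabi frequency determines $\delta$. We therefore use the transmon as a noise spectrometer [20].

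Let $\rho$ be stationary under $H_{\rm m}$. Prepare the transmon in $|1\rangle$ or $|0\rangle$, and let $P_\downarrow(\omega)$ and $P_\uparrow(\omega)$ be the respective probabilities that it has flipped after a time $t$. To first order in $g$, the downward amplitude is $-ig\int_0^td\tau\,e^{-i\omega\tau}M^\dagger(\tau)$. Parseval's identity gives

$$
\int_{-\infty}^\infty P_\downarrow\,d\omega=2\pi g^2t\,\langle MM^\dagger\rangle,\qquad\int_{-\infty}^\infty P_\uparrow\,d\omega=2\pi g^2t\,\langle M^\dagger M\rangle
$$

at leading order. The Appendix bounds the remainder. Exchanging the qubit labels in Eq. (3) sends $(\omega,M)$ to $(-\omega,M^\dagger)$, so negative frequencies correspond to the opposite polarization. Thus

$$
\delta=\lim_{g\to0}\frac1{4\pi g^2t}\sum_{\rm polarizations}\int_0^\infty\big[P_\downarrow(\omega)+P_\uparrow(\omega)\big]\,d\omega . \tag{17}
$$

For a nondegenerate ground state with $\langle M\rangle=0$ and resolved lines, this reads $2g^2\delta=\sum_nf_n^2$. Here, $f_n$ is $g$ times the modulus of a transition matrix element, and the sum runs over the Rabi frequencies of both polarizations. Linear spin-wave theory leaves two lines with $f=g\sqrt\Delta$. The tuning used in Ref. [6] makes $g\propto\sqrt\Delta$, which recovers the relation $f\propto\Delta$ found there.

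The sum rule also registers heating. In linear spin-wave theory at zero field, it gives $\delta=\Delta\coth(\omega_{\mathbf k}/2T)$, where $\omega_{\mathbf k}$ is the magnon frequency. The one-magnon Rabi frequency, in contrast, stays the same even when the state has become separable.

Equations (12), (16) and (17) turn the transmon signal into an entanglement bound, given a lower bound on $m$ from, for example, diffraction. For instance, $m=0.9$ and $\delta=0.09$ certify $E_F\ge1.72$. Every mode with these values adds at least $1.28$ to the bound on $E_C$.

One local measurement can already certify an entanglement density. If the profile is confined to a patch of a homogeneous sample, its disjoint translates are orthonormal. Equation (12) then gives $\mathcal E(1-m+\delta)$ per patch.

### B. Heisenberg antiferromagnet

We finally test Eq. (12) on the interacting model

$$
H_{\rm m}=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-h\sum_j\epsilon_jS_j^z,\qquad J>0,\quad h\ge0, \tag{18}
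$$

on a periodic $d$-dimensional cubic lattice of even side. Let $z=2d$ and $\gamma_{\mathbf k}=d^{-1}\sum_\alpha\cos k_\alpha$. The state is the Gibbs state at temperature $T$, or its $T\to0$ limit.

In the Appendix, the infrared bound of Dyson, Lieb and Simon [21] gives, for $\gamma_{\mathbf k}>-1$,

$$
\delta_{\mathbf k}\le\bar\delta_{\mathbf k}=\sqrt{\frac{\kappa_{\mathbf k}}{1+\gamma_{\mathbf k}}}\,\coth\frac{zJS\sqrt{\kappa_{\mathbf k}(1+\gamma_{\mathbf k})}}{2T},\qquad
\kappa_{\mathbf k}=\Big(1+\frac1S\Big)(1-\gamma_{\mathbf k})+\frac h{zJS}. \tag{19}
$$

From now on, we take $N\to\infty$ and then $h\downarrow0$, with $d\ge3$, or with $d\ge2$ and $T=0$. The Brillouin-zone average $I$ of $\bar\delta_{\mathbf k}$ at $h=0$ is then finite. The Appendix also shows that

$$
\liminf m\ge m_*=\Big(1+\frac1S-\frac{3I}{2S}\Big)^{1/2} \tag{20}
$$

whenever the bracket is positive.

The plane waves with $\gamma_{\mathbf k}>0$ are orthonormal on each sublattice. Equation (12) therefore yields

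$$
\liminf\frac{E_C}N\ge2\int_{\gamma_{\mathbf k}>0}\frac{d^dk}{(2\pi)^d}\;\mathcal E\big(1-m_*+\bar\delta_{\mathbf k}\big). \tag{21}
$$

Since $\bar\delta_{\mathbf k}\to T/(zJS)$ as $\mathbf k\to0$, this is a volume law whenever $T<zJSm_*$. Any better lower bound on $m$ may replace $m_*$.

Now let $S\to\infty$ at fixed $T/JS$. Then $I$ stays bounded, $m_*\to1$, and

$$
\bar\delta_{\mathbf k}\to\Delta_{\mathbf k}\coth\frac{\omega_{\mathbf k}}{2T},\qquad\Delta_{\mathbf k}=\sqrt{\frac{1-\gamma_{\mathbf k}}{1+\gamma_{\mathbf k}}},\qquad\omega_{\mathbf k}=zJS\sqrt{1-\gamma_{\mathbf k}^2}.
$$

By Fatou's lemma, the spin-wave expression for the entanglement is an asymptotic lower bound for the interacting model. At $T=0$, the Appendix proves a matching upper bound, so that

$$
\frac{E_C}N,\ \frac{E_F}N,\ \frac{\mathcal S(\rho_A)}N\ \longrightarrow\ 2\int_{\gamma_{\mathbf k}>0}\frac{d^dk}{(2\pi)^d}\,\mathcal E(\Delta_{\mathbf k})\qquad(S\to\infty). \tag{22}
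$$

This holds for both the upper and the lower limits in $N$ and $h$. Thus Eq. (12) asymptotically captures all of the sublattice entanglement of the ground state.

## V. Conclusion

We have shown that the response of a transmon, together with the ordered moment, bounds the sublattice entanglement of an AFM without a spin-wave approximation or an assumed state. The many-mode bound is extensive, applies to the entanglement cost, and is asymptotically exact for the large-spin Heisenberg ground state. The one-mode bound is optimal.

The sum rule relies on the effective coupling (3) and requires the whole spectrum of $M$, since unobserved weight would lead to an overestimate of the entanglement. This favors AFMs with gigahertz resonances. For terahertz materials and short wavelengths, the same $\delta_{\mathbf k}$ can be taken from neutron scattering. We have not determined whether the stronger expression (16) can also be summed over modes.

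## Appendix

*Remainder in the sum rule:* A flip amplitude contains only odd orders $n$ of the Dyson series. The $n$th term is an integral over $t\ge\tau_1\ge\dots\ge\tau_n\ge0$. It depends on $\omega$ only through $e^{\pm i\omega v}$, where $v=\tau_1-\tau_2+\dots+\tau_n\in[0,t]$. Eliminating $\tau_1$ shows that it is the Fourier transform of an operator function on $[0,t]$ with norm at most $(g\|M\|)^nt^{n-1}/(n-1)!$.

Let $\delta_g$ denote the right side of Eq. (17) before the limit is taken. Parseval's identity and the triangle inequality give

$$
\big|\sqrt{\delta_g}-\sqrt\delta\big|\le\|M\|\,\big[\cosh(gt\|M\|)-1\big],
$$

which proves Eq. (17).

*Infrared bound:* Let $O_{\mathbf k}=(2N)^{-1/2}\sum_je^{-i\mathbf k\cdot\mathbf r_j}S_j^x$ and $C_{\mathbf k}=\frac12\langle\{O_{\mathbf k},O_{\mathbf k}^\dagger\}\rangle$. The Gibbs state is real in the $S^z$ basis and invariant under rotations about $z$, so $\delta_{\mathbf k}=2C_{\mathbf k}/S$. We use two results of Ref. [21].

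(i) The Duhamel two-point function of $O_{\mathbf k}$ is at most $T\chi$, with $\chi=1/[zJ(1+\gamma_{\mathbf k})]$. This holds also for $h>0$. The proof rotates sublattice $B$ by $\pi$ about $y$, which makes the staggered field a uniform real single-site term, and such a term preserves reflection positivity.

(ii) If in addition $\langle[O_{\mathbf k}^\dagger,[H_{\rm m},O_{\mathbf k}]]\rangle\le\Phi$, then

$$
C_{\mathbf k}\le\tfrac12\sqrt{\chi\Phi}\,\coth\frac{\sqrt{\Phi/\chi}}{2T}.
$$

For Eq. (18), the double commutator equals

$$
-zJ(1-\gamma_{\mathbf k})\langle S_i^yS_j^y+S_i^zS_j^z\rangle+hSm,
$$

where $i,j$ are neighbors. The bond expectation is at least $-S(S+1)$, and $m\le1$. We may thus take $\Phi=zJS^2\kappa_{\mathbf k}$, which gives Eq. (19).

*Ordered moment:* At $h=0$, isotropy gives $(2N)^{-1}\sum_{\mathbf k}C_{\mathbf k}=S(S+1)/3$. Let $\ell^2$ be the lower limit of $C_{\boldsymbol\pi}/2N$, where $\boldsymbol\pi=(\pi,\dots,\pi)$. Equation (19) implies $3\ell^2\ge S(S+1)-3SI/2$. Koma and Tasaki [22] proved, for Gibbs states and for ground states, that the staggered moment per site in an infinitesimal field is at least $\sqrt3\,\ell$. This gives Eq. (20).

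*Upper bound at zero temperature:* We have $E_C\le E_F\le\mathcal S(\rho_A)$, and $\mathcal S(\rho_A)=\mathcal S(\rho_B)$ by symmetry. The isometries $V$ preserve these entropies. By subadditivity, we may bound the boson modes and the ancillas separately.

A mode with mean occupation $x$ has entropy at most $s(x)$. Choose $N$ wave vectors with $\gamma_{\mathbf k}\ge0$, one from each pair $\{\mathbf k,\mathbf k+\boldsymbol\pi\}$. The shift by $\boldsymbol\pi$ reverses the relative sign of the two sublattices, so

$$
D_{\mathbf k}+D_{\mathbf k+\boldsymbol\pi}=2\big(1+a_{\mathbf k}^\dagger a_{\mathbf k}+b_{\mathbf k}^\dagger b_{\mathbf k}\big).
$$

By Eqs. (11) and (19), the average occupation of the two modes is at most $(\bar\delta_{\mathbf k}+\bar\delta_{\mathbf k+\boldsymbol\pi}-2m)/4$ for $\mathbf k\ne0$. In the limits considered, this tends to $(1-\Delta_{\mathbf k})^2/(4\Delta_{\mathbf k})$. The mode $\mathbf k=0$ contributes at most $s(2SN)=o(N)$. Concavity of $s$ and dominated convergence, using $s(x)\le1+x$, then bound the boson entropy per sublattice site by the integral in Eq. (22).

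It remains to treat the ancillas. By Eq. (20), the mean spin deviation $\langle n\rangle=S(1-m)$ is eventually bounded by a constant $n_0$ independent of $S$. By Eqs. (8) and (9), the state $V|n\rangle$ has mean ancilla occupation $n-w_n=n(n-1)/2S\le n$. Its ancilla is therefore occupied with probability at most $\min(1,n^2/2S)\le n/\sqrt{2S}$.

Each ancilla thus has mean occupation at most $n_0$ and is occupied with probability $p\le n_0/\sqrt{2S}$. Its entropy is at most

$$
-p\ln p-(1-p)\ln(1-p)+p\,s(n_0/p),
$$

which vanishes as $S\to\infty$. Together with Eq. (21), this proves Eq. (22).
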